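\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1)}\ }
\DeclareMathOperator{\sgn}{sgn}
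\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Nonlocal parabolic-hyperbolic equations without translation invariance]{Nonlocal degenerate parabolic-hyperbolic equations on bounded domains: regional, spectral, and variable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness, and $L^1$-contraction for entropy solutions of
$$\partial_tu+\Div\big(f(u)\big)=\L[b(u)]$$
on bounded domains with nonhomogeneous Dirichlet data. The operator $\L$ is symmetric and nonlocal, has any order $\alpha\in(0,2)$, and need not be translation invariant. The theory covers the regional (censored), spectral, and restricted fractional Laplacians, as well as kernels with H\"older coefficients. The nonlinearities are only locally Lipschitz, and the nondecreasing function $b$ may degenerate arbitrarily. For the regional operator, uniqueness was an open problem. We also determine when the $L^1$-contraction can include the Dirichlet data: exactly when $\alpha\le1$ and the rate of jumps out of the domain is integrable. The main tools are a doubling of variables argument for variable kernels and an alternative that holds at almost every boundary point, which says that either the solution sits at the end of a flat interval of $b$ or no diffusive flux passes through that end.
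\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem for convection-diffusion equations of mixed type in which the diffusion is nonlinear, nonlocal, and not translation invariant:
\begin{equation}\label{E}
\begin{cases}
\partial_tu+\Div\big(f(u)\big)=\L[b(u)]&\text{in}\quad Q:=(0,T)\times\Omega,\\
u=g&\text{in}\quad (0,T)\times\Omega^c,\\
u(0,\cdot)=u_0&\text{on}\quad\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^d$ is bounded, $f$ and $b$ are locally Lipschitz, and $b$ is nondecreasing and may be constant on infinitely many intervals. The operator is
\begin{equation}\label{L}
\L[\phi](x)=P.V.\int_\Omega\big(\phi(y)-\phi(x)\big)K(x,y)\dd y+\int_{\Omega^c}\big(\phi(y)-\phi(x)\big)N(x,\mathrm{d}y),
\end{equation}
where $K$ is a symmetric kernel of order $\alpha\in(0,2)$ and $N$ describes the jumps that leave $\Omega$. The three standard fractional Laplacians of a domain have this form. For the \emph{restricted} one, $K$ and $N$ both have density $c_{d,\alpha}|x-y|^{-d-\alpha}$. For the \emph{regional} one \cite{BBC}, $K$ is the same and $N=0$. For the \emph{spectral} one \cite{SV,AD}, which is a power of the Dirichlet Laplacian, $K$ depends on $\Omega$ and $N(x,\cdot)$ is carried by $\partial\Omega$. In the last two cases only the values of $g$ on $\partial\Omega$ matter.

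Solutions of \eqref{E} can have shocks and can miss their boundary values, so entropy conditions are needed both inside and at the boundary. For $b=0$ these are due to Kru\v zkov \cite{Kru}, Bardos, Le Roux, and N\'ed\'elec \cite{BLN}, and Otto \cite{Otto}. The case $\L=\Delta$ was treated by Carrillo \cite{Car}, Mascia, Porretta, and Terracina \cite{MPT}, and Michel and Vovelle \cite{MV}; see \cite{KO} for local diffusion with variable coefficients. For L\'evy operators in $\R^d$ the theory goes back to Alibaud \cite{Ali} and Cifani and Jakobsen \cite{CJ}.

On bounded domains, Alibaud, Endal, Jakobsen, and M{\ae}hlen \cite{I} proved uniqueness for restricted symmetric L\'evy operators, and the last three authors proved existence under a mild further condition \cite{II}. Both papers use the translation invariance of $\L$, which the regional and spectral operators lack. For these two, the theory is developed mainly when $f=0$ \cite{BFV} or when $b$ is linear \cite{Kan}. The closest result on the full equation is by Huaroto and Neves \cite{HN}. For the regional operator with $\alpha\in(1,2)$ they constructed entropy solutions by vanishing viscosity and proved that these limits are unique. Uniqueness among entropy solutions remained open, as pointed out in \cite[Section 1]{I} and \cite[Section 1]{II}. A second difficulty is singled out in \cite{II}: no $L^1$-contraction involving the Dirichlet data is available, even for local diffusion.

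We address both questions. Theorem \ref{main} gives existence, uniqueness, and $L^1$-contraction for a class of operators \eqref{L} that contains the three fractional Laplacians of every order, as well as variable kernels. Theorem \ref{data} gives a contraction with Dirichlet data when $\alpha\le1$ and $N$ has finite total mass, and shows that no Lipschitz dependence on these data is possible otherwise. For the restricted fractional Laplacian, the estimate missing in \cite{II} is thus true for $\alpha<1$ and false for $\alpha\ge1$.

The known uniqueness proofs translate one solution against the other, near the boundary in the inward direction. A variable kernel then leaves a commutator. For the regional operator with $\alpha>1$, the diffusion also has a flux through $\partial\Omega$ itself, and near the boundary the commutator scales like this flux. It cannot be treated as an error term there, and a different argument is needed.

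\medskip
\noindent\textit{The proof in four steps:}
\begin{enumerate}[(i)]
\item \textit{Variable kernels.} We split a kernel and its translate into their minimum and two nonnegative remainders. The entropy dissipation absorbs the worst part of the remainders, and the energy controls the rest (Lemma \ref{comm}). This gives Kato's inequality inside $Q$.
\item \textit{Blocks of levels.} At the boundary we translate only those levels of the solutions for which this is harmless: all levels if $\alpha\le1$, and the levels in a flat interval of $b$ if $\alpha>1$ (Proposition \ref{block}).
\item \textit{A boundary alternative.} For $\alpha>1$, convective inflow in a flat interval must be balanced by diffusive outflow at its ends. We show that one solution cannot have diffusive outflow at the upper end while taking values below that end (Lemma \ref{alt}). The reason is that the two phases would exchange too much through jumps. This yields Kato's inequality up to the boundary.
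\item \textit{Existence.} Viscous approximations converge to an entropy-process solution, and by (i)--(iii) this is an entropy solution.
\end{enumerate}

\begin{remark}
Several ingredients are borrowed. Splitting the levels at the boundary value and shifting inward is Carrillo's idea \cite{Car}. Superharmonic boundary layers are used in \cite{MPT,MV}, the explicit nonlocal dissipation in \cite{KU,AAO}, and entropy-process solutions in \cite{EGH,MV,II}. Taking the minimum of two kernels is a standard coupling; compare \cite{GMS} for viscosity solutions. The profile $\operatorname{dist}(x,\partial\Omega)^{\alpha-1}$ comes from \cite{BBC}. To our knowledge, Lemmas \ref{comm} and \ref{alt} are new.
\end{remark}

\subsubsection*{Outline of paper} Section \ref{S2} states the assumptions, the solution concept, and the results. Section \ref{S3} rewrites the entropy inequalities in terms of measures. The doubling of variables is in Section \ref{S4}, and the boundary analysis and uniqueness are in Section \ref{S5}. Section \ref{S6} contains the existence proof and the counterexample. Pointwise estimates for the operators are proved in the appendix.

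\section{Assumptions, concept of solution, and main results}\label{S2}

\subsubsection*{Notation} Let $M=(0,T)\times\R^d$ and $\Gamma=(0,T)\times\partial\Omega$, and let $\sigma$ be the surface measure on $\Gamma$. For $x,y\in\R^d$ put $\vr(x)=\operatorname{dist}(x,\partial\Omega)$ and $\vr_{xy}=\vr(x)\wedge\vr(y)$. We write
$$\jump{\phi}=\phi(x)-\phi(y),\qquad \mean{\phi}=\tfrac12\big(\phi(x)+\phi(y)\big),\qquad \kappa(x)=N(x,\Omega^c).$$
The first term in \eqref{L} is denoted by $\L_K[\phi]$, and
$$\E(\phi,\psi)=\frac12\int_\Omega\int_\Omega\jump\phi\jump\psi K\dd x\dd y,\qquad \B(\phi,\psi)=\int_0^T\E\big(\phi(t),\psi(t)\big)\dd t.$$
Let $H=H^{\alpha/2}(\Omega)$, let $V$ be the closure of $C_c^\infty(\Omega)$ in $H$, and abbreviate $L^2(0,T;H)$ to $L^2H$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_\e=\chi(\vr/\e)$. Finally, $\sgn^+(s)=\one_{s>0}$, $\sgn^-(s)=-\one_{s<0}$, and $F^\pm(u,k)=\sgn^\pm(u-k)(f(u)-f(k))$.

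\subsubsection*{Assumptions} The following are in force throughout.
\begin{itemize}
\item[(A$_\Omega$)] $\Omega$ is open and bounded, with $C^2$ boundary.
\item[(A$_{f,b}$)] $f\colon\R\to\R^d$ and $b\colon\R\to\R$ are locally Lipschitz, and $b$ is nondecreasing.
\item[(A$_{\rm data}$)] $u_0\in L^\infty(\Omega)$ and $g\in W^{1,\infty}(M)$.
\item[(A$_\L$)] $K(x,y)=a(x,y)|x-y|^{-d-\alpha}$ with $\alpha\in(0,2)$ and $a$ symmetric and Borel. The kernel $N$ is nonnegative and Borel. For some $\gamma\in(\alpha/2,1)$ and $\Lambda\ge2$ we have $0\le a\le\Lambda$ and, for $x,y\in\Omega$,
\begin{align}
|a(x+h,y+h)-a(x,y)|&\le\Lambda\,(|h|/\vr_{xy})^\gamma&&\text{if }|h|<\vr_{xy},\label{hol}\\
N\big(x,\{y:|y-x|\ge\ell\}\big)&\le\Lambda\,\ell^{-\alpha}&&\text{if }\ell>0.\label{tail}
\end{align}
\item[(A$_\partial$)] One of the following holds.
\begin{itemize}
\item[(R)] $a\in C^\gamma(\overline\Omega\times\overline\Omega)$ and $a\ge1/\Lambda$.
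\item[(S)] $a(x,y)\ge1/\Lambda$ for $|x-y|\le\vr(x)/\Lambda$, and $\kappa\ge\vr^{-\alpha}/\Lambda$. Moreover, some Lipschitz function $\phi\in C^2(\Omega)$ with $\vr/\Lambda\le\phi\le\Lambda\vr$ satisfies $\L_K[\phi]\le\kappa\phi$.
\end{itemize}
\end{itemize}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item The regional and restricted fractional Laplacians satisfy (A$_\L$) and (R). So do their versions with a positive, symmetric, bounded $C^\gamma$ coefficient. The spectral fractional Laplacian satisfies (A$_\L$) and (S), by Lemma \ref{spec}.
\item We only consider bounded solutions. After changing $f$ and $b$ outside a large interval, we may assume that both are globally Lipschitz, that $f$ is bounded, and that $b$ has compact level sets. We let $L_f$ be the Lipschitz constant of $f$ on an interval containing the values of the solutions at hand.
\end{enumerate}
\end{remark}

\subsubsection*{Entropy solutions} The second term of $\L[b(u)]$ is
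$$E_u=\kappa\big(b(g)-b(u)\big)+S,\qquad S(t,x)=\int_{\Omega^c}\big(b(g(t,y))-b(g(t,x))\big)N(x,\mathrm{d}y).$$
By \eqref{tail}, $\kappa\le\Lambda\vr^{-\alpha}$ and $|S|\le C\int|x-y|^{\alpha/2}N(x,\mathrm dy)\le C\vr^{-\alpha/2}$. In particular $S\in L^1(Q)$.

\begin{definition}[Entropy solution]\label{def}
We call $u\in L^\infty(Q)$ an \emph{entropy solution} of \eqref{E} if:
\begin{enumerate}[(a)]
\item (Energy) $b(u)\in L^2H$. If $\alpha>1$, then also $b(u)-b(g)\in L^2(0,T;V)$.
\item (Entropy inequalities) For all $k\in\R$ and $0\le\varphi\in C_c^\infty([0,T)\times\R^d)$ such that $\pm(k-g)>0$ on $\overline\Gamma\cap\supp\varphi$,
\begin{equation}\label{ent}
\begin{split}
\int_Q\Big((u-k)^\pm\partial_t\varphi+F^\pm(u,k)\cdot\nabla\varphi\Big)+\int_\Omega(u_0-k)^\pm\varphi(0,\cdot)\qquad&\\
\ge\B\big(b(u),\sgn^\pm(u-k)\varphi\big)-\int_Q\sgn^\pm(u-k)E_u\varphi.&
\end{split}
\end{equation}
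\end{enumerate}
\end{definition}

\begin{remark}
Both integrands on the right of \eqref{ent}, taken with their signs, have integrable negative parts; see Section \ref{S3}. Condition (b) asks for fewer inequalities than the formulations in \cite{MV,I}, which makes the uniqueness statement stronger. For the restricted fractional Laplacian, the entropy solutions of \cite{I,II} satisfy Definition \ref{def}: use their energy estimate and let their splitting radius tend to zero. We have not compared Definition \ref{def} in detail with the formulation in \cite{HN}.
\end{remark}

\subsubsection*{Main results}

\begin{theorem}[Well-posedness]\label{main}
Problem \eqref{E} has exactly one entropy solution $u$. It satisfies $\|u\|_\infty\le\|u_0\|_\infty\vee\|g\|_\infty$, and it is the limit in $L^1(Q)$ of the viscous approximations \eqref{visc}. If $v$ is the entropy solution with data $(v_0,g)$, then for a.e.\ $t\in(0,T)$
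\begin{equation}\label{contr}
\int_\Omega(u-v)^+(t,x)\dd x\le\int_\Omega(u_0-v_0)^+\dd x.
\end{equation}
\end{theorem}

\begin{theorem}[Dependence on the Dirichlet data]\label{data}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $\alpha\le1$, and let $u,v$ be the entropy solutions with data $(u_0,g)$, $(v_0,\tilde g)$. Put
\begin{equation}\label{j}
j(t,x)=\int_{\Omega^c}\big(b(g(t,y))-b(\tilde g(t,y))\big)^+N(x,\mathrm dy).
\end{equation}
Then for a.e.\ $t\in(0,T)$
$$\int_\Omega(u-v)^+(t,x)\dd x\le\int_\Omega(u_0-v_0)^+\dd x+L_f\int_0^t\!\int_{\partial\Omega}|g-\tilde g|+\int_0^t\!\int_\Omega j.$$
\item Let $\alpha>1$ or $\kappa\notin L^1(\Omega)$. Take $f=0$ and $b(u)=(u-1)^+$, and for $\delta\in[0,1]$ let $u_\delta$ be the entropy solution with $u_0=0$ and $g\equiv1+\delta$. Then $m(\delta)=\esssup_t\|u_\delta(t)\|_{L^1(\Omega)}$ satisfies $m(0)=0$ and
$$m(\delta)/\delta\to\infty\quad\text{as }\delta\to0.$$
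If $\alpha>1$, then $m(\delta)\ge c\,\delta^{1/\alpha}$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Lipschitz dependence on $g$ therefore holds for all $f$ and $b$ if and only if $\alpha\le1$ and $\kappa\in L^1(\Omega)$. This means $\alpha<1$ for the restricted and spectral operators and $\alpha\le1$ for the regional one. The data in (b) are constants, so no other choice of norm for $g-\tilde g$ can help. We do not know whether the condition $\gamma>\alpha/2$ is sharp, and merely measurable kernels are not covered.
\end{remark}

\section{Entropy-process solutions and entropy inequalities as measures}\label{S3}

An \emph{entropy-process solution} is a function $u\in L^\infty(Q\times(0,1))$ such that $b(u)$ does not depend on the last variable $\lambda$, and such that Definition \ref{def} holds with \eqref{ent} averaged over $\lambda$. In Sections \ref{S3}--\ref{S5}, \emph{solution} means entropy-process solution. Every expression is averaged over $\lambda$, with independent variables for $u$ and $v$, and we write $w=b(u)$ and $z=b(v)$. The following properties of $\one_{u>k}$ survive the averaging. It takes values in $[0,1]$, it satisfies $\one_{u>k}(w-b(k))=(w-b(k))^+$, and for $X,Y\in Q$
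\begin{equation}\label{mono}
w(X)>w(Y)\quad\Longrightarrow\quad\one_{u(X)>k}\ge\one_{u(Y)>k}.
\end{equation}
The problem is invariant under the \emph{reflection} $(u,v,g)\mapsto(-v,-u,-g)$, with $f$ and $b$ replaced by $-f(-\cdot)$ and $-b(-\cdot)$. It turns statements about levels above $g$ into statements about levels below $g$.

If $0\le\vartheta\le1$ and $\vartheta p=p^+$, then expanding the products gives
\begin{equation}\label{id}
\jump p\jump{\vartheta\psi}=\jump{p^+}\jump\psi+\psi(x)e(x,y)+\psi(y)e(y,x),\qquad e(x,y):=p^+(y)-\vartheta(x)p(y)\ge0.
\end{equation}
It follows that
\begin{equation}\label{n}
\B\big(w,\sgn^\pm(u-k)\varphi\big)=\B\big((w-b(k))^\pm,\varphi\big)+\int_Qn_k^\pm[u]\,\varphi,
\end{equation}
with the nonnegative dissipation
$$n_k^\pm[u](t,x)=\int_\Omega\Big((w(t,y)-b(k))^\pm-\sgn^\pm(u(t,x)-k)\,(w(t,y)-b(k))\Big)K(x,y)\dd y.$$

A \emph{triple} $(\Theta,F,\Psi)$ consists of bounded functions on $Q$, with $F$ vector valued and $\Psi\in L^2H$. It defines the distribution
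$$\varphi\longmapsto\int_Q\big(\Theta\,\partial_t\varphi+F\cdot\nabla\varphi\big)-\B(\Psi,\varphi),\qquad\varphi\in C_c^\infty(M).$$
By mollification, Lipschitz test functions with compact support may also be used. We denote by $\K(u,v)$ the distribution of the triple $\big((u-v)^+,F^+(u,v),(w-z)^+\big)$; either argument may be a constant. Functions on $Q$ are extended by zero and regarded as measures. Let $U_k^\pm$ be the open set $M\setminus\{P\in\Gamma:\pm(k-g(P))\le0\}$, and put
$$s_k=|S|+\kappa\,(b(g)-b(k))^+.$$
The last term vanishes near each point of $\Gamma\cap U_k^+$, so $s_k\in L^1_{\loc}(U_k^+)$. Moreover
\begin{equation}\label{sk}
\one_{u>k}E_u\le s_k-\kappa(w-b(k))^+\qquad\text{and}\qquad\one_{u\ge k}E_u\le s_k.
\end{equation}

\begin{lemma}\label{basic}
Let $u$ be a solution and $k\in\R$.
\begin{enumerate}[\rm(a)]
\item $\K(u,k)\ge n_k^+[u]-\one_{u>k}E_u$ in $U_k^+$, and $\K(k,u)\ge n_k^-[u]+\one_{u<k}E_u$ in $U_k^-$.
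\item $\K(u,k)$ is a Radon measure on $U_k^+$, and $n_k^+[u]$ and $\kappa(w-b(k))^+$ belong to $L^1_{\loc}(U_k^+)$.
\item $\K(k,u)=\K(u,k)+E_u$ in $Q$.
\item $\int_\Omega|u(t,\cdot)-u_0|\to0$ as $t\to0$ outside a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{ent} combined with \eqref{n}. Part (b) follows from (a) and \eqref{sk}, because a nonnegative distribution is a Radon measure. For (c), note that $\K(u,k)-\K(k,u)$ does not depend on $k$ in $Q$, and use (a) with $k$ below and above the range of $u$.

For (d), take $\varphi=\theta(t)\psi(x)$ with $0\le\psi\in C_c^\infty(\Omega)$. By \eqref{n}, the right side of \eqref{ent} is at least $-\int_0^T\theta q\dd t$ for some $q\in L^1(0,T)$. Hence the essential upper limit of $\int_\Omega(u(t)-k)^\pm\psi$ at $t=0$ is at most $\int_\Omega(u_0-k)^\pm\psi$. By density this holds for all $0\le\psi\in L^1(\Omega)$. Now approximate $u_0$ by simple functions.
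\end{proof}

We recall some standard facts. If $\mu$ is a signed Radon measure on an open set $U\subset M$, let $\partial_\sigma\mu$ be the density of its absolutely continuous part with respect to $\sigma$. By differentiation of measures, for $\sigma$-a.e.\ $P\in U\cap\Gamma$,
\begin{equation}\label{leb}
|\mu-\partial_\sigma\mu(P)\,\sigma|\big(B_r(P)\big)=o(r^d),\qquad\text{and in particular}\qquad|\mu|\big(Q\cap B_r(P)\big)=o(r^d).
\end{equation}
For $\Phi\in L^\infty(Q)$ and $P\in\Gamma$ let
$$\av(\Phi)(P)=\limsup_{r\to0}\,r^{-d-1}\int_{Q\cap B_r(P)}|\Phi|.$$
Fubini's theorem and Fatou's lemma give, for $0\le\varphi\in C_c(M)$,
\begin{equation}\label{fatou}
\limsup_{r\to0}\frac1r\int_{Q\cap\{\vr<r\}}\varphi|\Phi|\le C\int_\Gamma\varphi\av(\Phi)\dd\sigma.
\end{equation}
For $\alpha>1$ we use the fractional Hardy inequality \cite{Dyda}, \cite[Section 1.4.4]{Gri}:
\begin{equation}\label{hardy}
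V=\{\psi\in H:\vr^{-\alpha/2}\psi\in L^2(\Omega)\},\qquad\int_\Omega\psi^2\vr^{-\alpha}\le C\|\psi\|_H^2\quad\text{for }\psi\in V.
\end{equation}
In this case $\chi_\e\psi\to0$ in $H$ for every $\psi\in V$. Finally, for all $\alpha$,
\begin{equation}\label{coer}
\|\psi\|_H^2\le C\Big(\E(\psi,\psi)+\int_\Omega(1+\kappa)\psi^2\Big).
\end{equation}
This is clear under (R). Under (S), the pairs with $|x-y|>(\vr(x)\vee\vr(y))/\Lambda$ contribute at most $C\int\psi^2\vr^{-\alpha}$ to the left side, and $a\ge1/\Lambda$ on the remaining pairs.

\section{Doubling of variables for variable kernels}\label{S4}

Let $\rho$ be a smooth probability density supported in the unit ball of $\R^{1+d}$, and let $\rho_\e=\e^{-d-1}\rho(\cdot/\e)$. Let $0\le\varphi\in C_c^\infty(M)$, and suppose that for small $\e$
\begin{equation}\label{shift}
X+\supp\rho_\e\subset Q\qquad\text{for all }X\in Q\cap\supp\varphi.
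\end{equation}
This is automatic if $\supp\varphi\subset Q$. If $\varphi$ is supported close to a point of $\Gamma$ with inward unit normal $\nu$, it holds when $\supp\rho\subset B_{1/4}((0,\nu/2))$. Put $\psi(X,X')=\varphi(X)\rho_\e(X'-X)$ and
$$D_\e=\int_Q\B\big(w,\one_{u>v(X')}\psi(\cdot,X')\big)\dd X'+\int_Q\B\big(z,-\one_{v<u(X)}\psi(X,\cdot)\big)\dd X.$$

\begin{lemma}[Commutator estimate]\label{comm}
Let $u,v$ be bounded functions with $w,z\in L^2H$, and assume \eqref{shift}. If $\supp\varphi\subset Q$ or $\alpha\le1$, then
$$\liminf_{\e\to0}D_\e\ge\B\big((w-z)^+,\varphi\big).$$
\end{lemma}

\begin{proof}
Extend $a,w,z$ by zero. For $Z=(\tau,h)$ write $v_Z=v(\cdot+Z)$, $a_h=a(\cdot+h,\cdot+h)$, and $\theta_Z=\varphi\one_Q\one_{u>v_Z}$. Let $\mathrm d\omega=\frac12|x-y|^{-d-\alpha}\dd x\dd y\dd t$. By \eqref{id}, the integrands in $D_\e$ have integrable negative parts. We may therefore restrict all integrals to $|x-y|>r$ and let $r\to0$ at the end; the error bounds below do not depend on $r$. Translating the variables in the second term of $D_\e$, we get
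$$D_\e=\int\rho_\e(Z)\int\big(a\jump w-a_h\jump{z_Z}\big)\jump{\theta_Z}\dd\omega\dd Z=I_0+I_1+I_2,$$
where $I_0,I_1,I_2$ correspond to the three terms of
$$a\jump w-a_h\jump{z_Z}=(a\wedge a_h)\jump{w-z_Z}+(a-a_h)^+\jump w-(a_h-a)^+\jump{z_Z}.$$

\step1 By \eqref{id} with $p=w-z_Z$,
$$I_0\ge\int\rho_\e(Z)\int(a\wedge a_h)\jump{(w-z_Z)^+}\jump\varphi\dd\omega\dd Z.$$
As $Z\to0$, the functions $(a\wedge a_h)\jump{(w-z_Z)^+}$ stay bounded in $L^2(\omega)$ and converge in measure, away from the diagonal, to $a\jump{(w-z)^+}$. So they converge weakly, and the right side tends to $\B((w-z)^+,\varphi)$.

\step2 Fix $X=(t,x)$ and $Y=(t,y)$ in $Q$. Put $c_h=(a(x,y)-a(x+h,y+h))^+$ and, for $X'=(t',x')$,
$$\pi_X(X')=\varphi(X)\rho_\e(X'-X)\,c_{x'-x},\qquad\pi_Y(X')=\varphi(Y)\rho_\e(X'-Y)\,c_{x'-y}.$$
Then
$$\int\rho_\e(Z)\,c_h\jump{\theta_Z}\dd Z=\int_Q\big(\pi_X\one_{u(X)>v(X')}-\pi_Y\one_{u(Y)>v(X')}\big)\dd X'.$$
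Since $\pi_X\ge0$, property \eqref{mono} shows that $\jump w$ times this quantity is at least $-|\jump w|\int|\pi_X-\pi_Y|\dd X'$. We claim that
\begin{equation}\label{me}
\int|\pi_X-\pi_Y|\dd X'\le Cm_\e(x,y),\qquad m_\e(x,y):=\Big(\frac{|x-y|\wedge\e}{\vr_{xy}+\e}\Big)^\gamma.
\end{equation}
For the extended function $a$, assumption \eqref{hol} gives $|a_h-a|\le C\min\{1,|h|/\vr_{xy}\}^\gamma$ for all $x,y,h\in\R^d$. Hence $c_h\le C(\e/(\vr_{xy}+\e))^\gamma$ for $|h|\le2\e$, which proves \eqref{me} when $|x-y|\ge\e$. Let $|x-y|<\e$. The variation of the factor $\varphi\rho_\e$ contributes at most
$$C\,\frac{|x-y|}\e\Big(\frac\e{\vr_{xy}+\e}\Big)^\gamma\le Cm_\e.$$
The variation of the factor $c$ contributes at most
$$C\e^{-d}\int_{|h|\le2\e}|c_h-c_{h+x-y}|\dd h\le C|x-y|^\gamma\e^{-d}\int_{|h|\le2\e}\big(\vr(x+h)^{-\gamma}+\vr(y+h)^{-\gamma}\big)\dd h\le Cm_\e,$$
where we used $\gamma<1$ and the regularity of $\partial\Omega$. This proves \eqref{me}.

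\step3 In $I_2$ we translate the variables back:
$$I_2=-\int\jump z\int\rho_\e(Z)\,c_{-h}\,\jump{\theta_Z(\cdot-Z)}\dd Z\dd\omega.$$
At a pair $X'=(t,x')$, $Y'=(t,y')$ in $Q$, with $c$ formed from $(x',y')$, the inner integral is
$$\int_Q\varphi(X)\Big(\rho_\e(X'-X)\,c_{x-x'}\one_{u(X)>v(X')}-\rho_\e(Y'-X)\,c_{x-y'}\one_{u(X)>v(Y')}\Big)\dd X.$$
If $\jump z>0$, the first indicator is at most the second, and conversely if $\jump z<0$. So the estimates of Step 2 apply. Altogether,
$$I_1+I_2\ge-C\int_{A}\big(|\jump w|+|\jump z|\big)\,m_\e\dd\omega.$$
Here $A$ is the set of $(t,x,y)\in(0,T)\times\Omega^2$ for which $x$ or $y$ lies within $\e$ of the spatial projection of $\supp\varphi$.

\step4 We have $m_\e\to0$ pointwise and $\jump w,\jump z\in L^2((0,T)\times\Omega^2;\omega)$. By weak convergence, it suffices to show that $m_\e\one_A$ is bounded in $L^2(\omega)$. If $\supp\varphi\subset Q$, then $m_\e\le C|x-y|^\gamma$ on $A$, and this is square integrable because $2\gamma>\alpha$. In general,
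$$\int_Am_\e^2\dd\omega\le C\e^{2\gamma-\alpha}\int_\Omega(\vr+\e)^{-2\gamma}\dd x.$$
The right side is $O(\e^{1-\alpha})$ if $2\gamma>1$, and $O(\e^{2\gamma-\alpha}|\log\e|)$ otherwise. So it is bounded when $\alpha\le1$.
\end{proof}

In the rest of this section and in Section \ref{S5}, $u$ and $v$ are solutions with data $(u_0,g)$ and $(v_0,\tilde g)$, and $j$ is given by \eqref{j}.

\begin{proposition}[Interior Kato inequality]\label{kato}
$\K(u,v)\ge\kappa(w-z)^+-j$ in $Q$.
\end{proposition}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(Q)$. Use the $(+)$ inequality \eqref{ent} for $u$ with $k=v(X')$ and test function $\psi(\cdot,X')$, and integrate over $X'\in Q$. Use the $(-)$ inequality for $v$ with $k=u(X)$ and test function $\psi(X,\cdot)$, and integrate over $X\in Q$. In the sum the derivatives of $\rho_\e$ cancel, and we obtain
\begin{equation}\label{dbl}
\int\rho_\e(Z)\int_Q\Big((u-v_Z)^+\partial_t\varphi+F^+(u,v_Z)\cdot\nabla\varphi\Big)\dd Z\ge D_\e-\int\rho_\e(Z)\int_Q\theta_Z\big(E_u-(E_v)_Z\big)\dd Z.
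\end{equation}
Since $E_u-E_v\le j-\kappa(w-z)$, we have
$$\one_{u>v_Z}\big(E_u-(E_v)_Z\big)\le j-\kappa(w-z_Z)^++\kappa|z-z_Z|+|E_v-(E_v)_Z|.$$
The functions $\kappa$, $j$, and $E_v$ are locally bounded in $Q$. Now let $\e\to0$, using Lemma \ref{comm} and the continuity of translations in $L^1$.
\end{proof}

For a closed interval $J$, let $u_J$ be the projection of $u$ onto $J$. If finitely many such intervals with disjoint interiors cover $\R$, then the triples of $\K(u_J,v_J)$ add up to that of $\K(u,v)$. Moreover, $|F^+(u_J,v_J)|\le L_f|J|$.

\begin{proposition}[A block of levels at the boundary]\label{block}
Let $U\subset M$ be open, let $J=[\xi,\xi']$, and suppose that $g,\tilde g<\xi$ on $U\cap\Gamma$. Assume that $\alpha\le1$ or that $b$ is constant on $J$. Then $\K(u_J,v_J)+\K(u,\xi')$ is a Radon measure on $U$ whose restriction to $\Gamma$ is nonnegative.
\end{proposition}

\begin{proof}
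Let $s$ and $\tilde s$ be the functions $s_\xi$ formed with $g$ and $\tilde g$. By Lemma \ref{basic} and \eqref{sk},
$$\mu=\K(u,\xi')+s\qquad\text{and}\qquad\tilde\mu=\big(\K(v,\xi)+\tilde s\big)\big|_Q$$
are nonnegative Radon measures on $U$. Let $k\in J$. Projection onto $J$ does not increase $n_k^\pm$. Since $(u_J-k)^+=(u-k)^+-(u-\xi')^+$, and similarly for the fluxes,
$$\K(u_J,k)=\K(u,k)-\K(u,\xi')\ge n_k^+[u_J]-\mu\qquad\text{in }U.$$
In the same way, now using Lemma \ref{basic}(c) as well,
$$\K(k,v_J)=\K(k,v)-\K(\xi,v)\ge n_k^-[v]-\one_{v\ge k}E_v-\K(v,\xi)\ge n_k^-[v_J]-\tilde\mu\qquad\text{in }U\cap Q.$$

Let $0\le\varphi\in C_c^\infty(U)$ have small support, and choose $\rho$ so that \eqref{shift} holds. Then $\psi(X,\cdot)\in C_c^\infty(U\cap Q)$ for $X\in Q$, so we can double the variables in the last two inequalities. By \eqref{n} we obtain \eqref{dbl} for $u_J$ and $v_J$, with the last term replaced by $-\int\varphi\dd\mu-\int\rho_\e*\varphi\dd\tilde\mu$. If $b$ is constant on $J$, then $D_\e=0$ and $b(u_J)-b(v_J)=0$. Otherwise Lemma \ref{comm} applies. Letting $\e\to0$ and using a partition of unity, we find $\K(u_J,v_J)\ge-\mu-\tilde\mu$ in $U$. This is the claim, since $s$ and $\tilde\mu$ do not charge $\Gamma$.
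\end{proof}

\section{Boundary fluxes and uniqueness}\label{S5}

\subsection{Orders $\alpha\le1$}

\begin{proposition}\label{low}
If $\alpha\le1$ and $j\in L^1(Q)$, then $\K(u,v)\ge-j-L_f|g-\tilde g|\,\sigma$ in $M$.
\end{proposition}

\begin{proof}
Let $U\subset M$ be open with $\xi_-<g,\tilde g<\xi_+$ on $U\cap\Gamma$, and let $0\le\varphi\in C_c^\infty(U)$. Split $\K(u,v)$ into the blocks $(-\infty,\xi_-]$, $J=[\xi_-,\xi_+]$, and $[\xi_+,\infty)$, and test with $\varphi\chi_\e$. Proposition \ref{block}, with $\xi'$ larger than $u$ and $v$, shows that the upper block has a nonnegative limit as $\e\to0$. By reflection, so does the lower block.

For the middle block, note that $\|\chi_\e(\cdot+h)-\chi_\e\|_{L^2}^2\le C\min\{|h|^2/\e,\e\}$. Hence $\varphi\chi_\e$ is bounded in $L^2H$ when $\alpha\le1$, and it tends to zero weakly. The $\B$-term therefore vanishes in the limit, and the lower limit of the remaining terms is at least $-L_f|J|\int_\Gamma\varphi\dd\sigma$. Applying Proposition \ref{kato} to $\varphi(1-\chi_\e)$, we conclude that
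$$\K(u,v)\ge-j-L_f(\xi_+-\xi_-)\,\sigma\qquad\text{in }U.$$
Near any given point of $\Gamma$ we can take $\xi_+-\xi_-$ arbitrarily close to $|g-\tilde g|$. A partition of unity finishes the proof.
\end{proof}

\subsection{Orders $\alpha>1$}

Here we assume $\alpha>1$ and $\tilde g=g$. The first lemma says that a nonnegative function vanishing on the boundary cannot have diffusive inflow.

\begin{lemma}[Boundary flux]\label{flux}
Let $U\subset M$ be open, and let $\T$ be the distribution of a triple $(\Theta,F,\Psi)$. Assume that $\Psi\ge0$ and $\varphi\Psi\in L^2(0,T;V)$ for all $\varphi\in C_c^\infty(U)$. Assume also that $\T\ge\kappa\Psi-\mu$ in $U\cap Q$, where $\mu\ge0$ is a Radon measure on $U$ carried by $Q$. Then
$$\T\ge-\mu-C\av(F)\,\sigma\qquad\text{in }U,$$
with $C$ depending only on $\Omega$ and $\L$. In particular, $\T$ is a Radon measure on $U$ and $\kappa\Psi\in L^1_{\loc}(U)$.
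\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(U)$, and let $\zeta_\delta$ be the cutoffs of Lemma \ref{barrier}. As $\e\to0$, we have $\varphi\zeta_\delta(1-\chi_\e)\to\varphi\zeta_\delta$ in $W^{1,1}(Q)$ and in $L^2H$. The hypothesis therefore gives
$$\int_Q\zeta_\delta\big(\Theta\,\partial_t\varphi+F\cdot\nabla\varphi\big)+\int_Q\varphi F\cdot\nabla\zeta_\delta-\B(\Psi,\varphi\zeta_\delta)\ge\int_Q\kappa\Psi\varphi\zeta_\delta-\int\varphi\dd\mu.$$
We use the identity
$$\jump\Psi\jump{\varphi\zeta_\delta}=\jump{\varphi\Psi}\jump{\zeta_\delta}+\mean{\zeta_\delta}\jump\Psi\jump\varphi-\mean\Psi\jump\varphi\jump{\zeta_\delta}.$$
As $\delta\to0$, the contribution of the second term to $\B$ tends to $\B(\Psi,\varphi)$. The function $\zeta_\delta$ is bounded in $W^{1,1}(\Omega)$ and equals $1$ outside a layer of width $C\delta$. So the third term contributes at most
$$C\int_{\R^d}|h|^{1-d-\alpha}\,(|h|\wedge\delta)\dd h=C\delta^{2-\alpha}.$$
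Consequently,
$$\T[\varphi]\ge\B(\varphi\Psi,\zeta_\delta)+\int_Q\kappa\varphi\Psi\zeta_\delta-\int_Q\varphi|F||\nabla\zeta_\delta|-\int\varphi\dd\mu+o(1).$$
The sum of the first two terms on the right is at least $o(1)$, by \eqref{super}. By \eqref{grad}, with $\beta$ as there,
$$|\nabla\zeta_\delta|\le C\delta^{-\beta}\int_0^{C\delta}r^{\beta-1}\,\frac{\one_{\vr<r}}r\dd r.$$
Hence \eqref{fatou} bounds the upper limit of $\int_Q\varphi|F||\nabla\zeta_\delta|$ by $C\int_\Gamma\varphi\av(F)\dd\sigma$.
\end{proof}

The next lemma takes the place of translation invariance at the boundary.

\begin{lemma}[Boundary alternative]\label{alt}
Let $\xi<k$ with $b(\xi)=b(k)$, and let $U\subset M$ be open with $g<\xi$ on $U\cap\Gamma$. Then for $\sigma$-a.e.\ $P\in U\cap\Gamma$ with $\av((v-k)^+)(P)=0$,
$$\av\big((k-v)^+\big)(P)=0\qquad\text{or}\qquad\partial_\sigma\K(v,k)(P)\le0.$$
\end{lemma}

\begin{proof}
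Write $\Psi=(z-b(k))^+$. Recall from Lemma \ref{basic} that $\K(v,k)$ and $\K(v,\xi)$ are Radon measures on $U$, and that $n_k^+[v],\kappa\Psi\in L^1_{\loc}(U)$.

\step1 Suppose (S) holds, so that $\vr^{-\alpha}\Psi\in L^1_{\loc}(U)$. Let $0\le\varphi\in C_c^\infty(U)$. By Lemma \ref{point}(a), $|\L_K[\varphi\chi_\e]|\le C\vr^{-\alpha}$, and this function is uniformly bounded away from $\supp\varphi$ for each $t$. It tends to zero pointwise as $\e\to0$. Hence $\B(\Psi,\varphi\chi_\e)\to0$ by dominated convergence. Testing $\K(v,k)$ with $\varphi\chi_\e$ and using \eqref{fatou}, we get $\K(v,k)|_\Gamma\le C\av((v-k)^+)\,\sigma$. So the second alternative holds.

\step2 From now on suppose (R). Let $P=(t_0,x_0)$ be a point at which \eqref{leb} holds for $\K(v,k)$, $\K(v,\xi)$, and $n_k^+[v]$. Assume that $\av((v-k)^+)(P)=0$ and $\av((k-v)^+)(P)>0$. Put $W=k-v_{[\xi,k]}$. Then $c(k-v)^+\le W\le C\one_{v\le k}$, so
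$$\int_{Q\cap B_r(P)}W\ge c\,r^{d+1}$$
along a sequence $r\to0$. We only consider these $r$. The constants below may depend on $P$ but not on $r$.

We first show that the phase $\{v<k\}$ is present at \emph{all} times in an interval of length comparable to $r$. Since $b(\xi)=b(k)$, the $\B$-terms cancel in $\K(v,\xi)-\K(v,k)$, and
\begin{equation}\label{W}
\partial_tW+\Div\big(f(k)-f(v_{[\xi,k]})\big)=\K(v,\xi)-\K(v,k)\qquad\text{in }U\cap Q.
\end{equation}
Choose $\eta\in C_c^\infty(\Omega\cap B_{2r}(x_0))$ with $0\le\eta\le1$, $|\nabla\eta|\le C/r$, and $\eta=1$ on $\Omega\cap B_r(x_0)\cap\{\vr>c_0r\}$. If $c_0$ is small enough, the function $q(t)=r^{-d}\int W(t,x)\eta(x)\dd x$ has average at least $c_1>0$ over $|t-t_0|<r$. By \eqref{W} and \eqref{leb}, on $|t-t_0|<2r$ the derivative of $q$ is the sum of a function bounded by $C/r$ and a measure of mass $o(1)$. Hence $q\ge c_1/2$ a.e.\ on an interval $I\subset(t_0-2r,t_0+2r)$ of length $c_2r$.

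\step3 For $x\in\Omega\cap B_{2r}(x_0)$, the lower bound $a\ge1/\Lambda$ gives
$$n_k^+[v](t,x)\ge\one_{v\le k}\int_\Omega\Psi(t,y)K(x,y)\dd y\ge c\,W(t,x)\int_\Omega\frac{\Psi(t,y)}{(r+|y-x_0|)^{d+\alpha}}\dd y.$$
Multiply by $\eta$ and integrate over $I\times\Omega$. By Step 2 and \eqref{leb},
\begin{equation}\label{small}
\int_I\int_\Omega\frac{r^d\,\Psi(t,y)}{(r+|y-x_0|)^{d+\alpha}}\dd y\dd t\le C\int_{Q\cap B_{4r}(P)}n_k^+[v]=o(r^d).
\end{equation}

\step4 Let $\varphi=\theta(t)\chi(|x-x_0|/r)$, where $\theta\in C_c^\infty(I)$, $0\le\theta\le1$, $|\theta'|\le C/r$, and $\theta=1$ on half of $I$. By Lemma \ref{point}(b) and \eqref{small},
$$\K(v,k)[\varphi]\le\frac Cr\int_{Q\cap B_{4r}(P)}(v-k)^++\int_Q\Psi\,\L_K[\varphi]\le o(r^d)+Cr^{d+2-\alpha}=o(r^d).$$
On the other hand, \eqref{leb} gives $\K(v,k)[\varphi]=\partial_\sigma\K(v,k)(P)\int_\Gamma\varphi\dd\sigma+o(r^d)$, and $\int_\Gamma\varphi\dd\sigma\ge cr^d$. Therefore $\partial_\sigma\K(v,k)(P)\le0$.
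\end{proof}

\begin{proposition}\label{high}
If $\alpha>1$ and $\tilde g=g$, then $\K(u,v)\ge0$ in $M$.
\end{proposition}

\begin{proof}
\step1 Let $\Psi=(w-z)^+$, which belongs to $L^2(0,T;V)$. By Proposition \ref{kato} and Lemma \ref{flux}, $\K(u,v)$ is a Radon measure on $M$, $\kappa\Psi\in L^1_{\loc}(M)$, and
$$\K(u,v)\ge-C\av\big((u-v)^+\big)\,\sigma.$$
It remains to prove that $\partial_\sigma\K(u,v)(P)\ge0$ for a.e.\ $P\in\Gamma$ with $\av((u-v)^+)(P)>0$.

\step2 By \eqref{hardy}, $\vr^{-\alpha}|w-b(g)|^2$ is integrable on $Q$. So \eqref{leb} gives, for a.e.\ $P$,
$$\int_{Q\cap B_r(P)}|w-b(g)|^2=o(r^{d+\alpha})=o(r^{d+1}),$$
and likewise for $z$. Let $b_0=b(g(P))$ and $[k_-,k_+]=b^{-1}(b_0)$. Since $u$ and $v$ are bounded and $g$ is continuous, it follows that
\begin{equation}\label{trace}
\av\big(\operatorname{dist}(u,[k_-,k_+])\big)(P)=\av\big(\operatorname{dist}(v,[k_-,k_+])\big)(P)=0.
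\end{equation}
Now use $(u-v)^+\le(u-k)^++(k-v)^+$ with $k=k_\pm$. If $\av((u-v)^+)(P)>0$, we find
\begin{equation}\label{both}
k_-<k_+,\qquad\av\big((k_+-v)^+\big)(P)>0,\qquad\av\big((u-k_-)^+\big)(P)>0.
\end{equation}

\step3 Choose rational numbers $\xi_-<g(P)<\xi_+$, with $\xi_+<k_+$ if $g(P)<k_+$, and $\xi_->k_-$ if $g(P)>k_-$. Choose a ball $U\ni P$ in $M$, with rational center and radius, on which $\xi_-<g<\xi_+$. Put $J_+=[\xi_+,k_+]$ and $J_-=[k_-,\xi_-]$, and define
\begin{align*}
\T_+&=\K(u_{J_+},v_{J_+})+\K(u,k_+)-\K(v,k_+)&&\text{if }g(P)<k_+,\\
\T_-&=\K(u_{J_-},v_{J_-})+\K(k_-,v)-\K(k_-,u)&&\text{if }g(P)>k_-.
\end{align*}
If $g(P)=k_+$ we set $\T_+=0$, and if $g(P)=k_-$ we set $\T_-=0$. The function $b$ has at most countably many flat intervals. So only countably many choices occur as $P$ varies, and we may assume that $P$ avoids all the corresponding null sets.

By Lemma \ref{basic}, Proposition \ref{block}, and reflection, $\T_\pm$ are Radon measures on $U$. The first two terms of $\T_+$ together have nonnegative density at $P$, by Proposition \ref{block}. The density of $\K(v,k_+)$ at $P$ is nonpositive, by Lemma \ref{alt}, \eqref{trace}, and \eqref{both}. The same argument applies to $\T_-$ after reflection. Hence
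\begin{equation}\label{Tpm}
\partial_\sigma\T_+(P)\ge0\qquad\text{and}\qquad\partial_\sigma\T_-(P)\ge0.
\end{equation}

\step4 The measure $\T=\K(u,v)-\T_+-\T_-$ comes from a triple $(\Theta',F',\Psi')$. Write $w_\pm=(w-b_0)^\pm$ and $z_\pm=(z-b_0)^\pm$. When $\T_+$ and $\T_-$ are present, the third entries of their triples are $w_+-z_+$ and $z_--w_-$. Since
$$\Psi=(w_+-z_+)^++(z_--w_-)^+,$$
we have $\Psi'\ge0$ in every case.

When $\T_+$ is present, $b(g)\le b_0$ in $U$, so $w_+\le|w-b(g)|$ and $z_+\le|z-b(g)|$ in $U\cap Q$. The analogous bounds hold for $\T_-$. Thus $\varphi\Psi'\in L^2(0,T;V)$ for $\varphi\in C_c^\infty(U)$. By Step 1 and Lemma \ref{basic}(b), $\kappa\Psi'\in L^1_{\loc}(U)$. Therefore Lemma \ref{flux} applies to $\T$, with $\mu$ equal to the restriction of $|\T|+\kappa\Psi'$ to $Q$.

The blocks $J_\pm$ have been subtracted in $F'$, so
$$|F'|\le L_f(\xi_+-\xi_-)+C\operatorname{dist}(u,[k_-,k_+])+C\operatorname{dist}(v,[k_-,k_+]).$$
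Lemma \ref{flux}, \eqref{trace}, and \eqref{Tpm} now give
$$\partial_\sigma\K(u,v)(P)\ge\partial_\sigma\T(P)\ge-C(\xi_+-\xi_-).$$
Since $\xi_+-\xi_-$ can be arbitrarily small, the proof is complete.
\end{proof}

\subsection{Contraction and uniqueness}\label{uniq}

In Propositions \ref{low} and \ref{high}, take test functions that depend only on $t$ near $\overline\Omega$. The gradient term and the $\B$-term then vanish. Together with Lemma \ref{basic}(d), this proves \eqref{contr} and Theorem \ref{data}(a) for entropy-process solutions. (If $j\notin L^1(Q)$, decrease $T$; the estimate is trivial once its right side is infinite.) In particular, entropy solutions are unique. Taking $v=u$ gives
$$\int_Q\int_0^1\!\int_0^1\big(u(X,\lambda)-u(X,\lambda')\big)^+\dd\lambda\dd\lambda'\dd X=0.$$
So every entropy-process solution is independent of $\lambda$, and hence is an entropy solution.

\section{Existence and failure of Lipschitz dependence}\label{S6}

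For $\e\in(0,1)$, a \emph{viscous approximation} is a function $u^\e$ with $u^\e-g\in L^2(0,T;H_0^1(\Omega))$, $\partial_tu^\e\in L^2(0,T;H^{-1}(\Omega))$, and $u^\e(0)=u_0$, such that for all $\psi\in H^1_0(\Omega)$ and a.e.\ $t$
\begin{equation}\label{visc}
(\partial_tu^\e,\psi)+\int_\Omega\big(\e\nabla u^\e-f(u^\e)\big)\cdot\nabla\psi+\E\big(b(u^\e),\psi\big)-\int_\Omega E_{u^\e}\psi=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{uniq}, only the statements about existence remain.

\step1 We have $\kappa\le\Lambda\vr^{-\alpha}$ and $|S|\le C\vr^{-\alpha/2}$. By the classical Hardy inequality, the two nonlocal terms in \eqref{visc} define a map from $g+H_0^1$ to $H^{-1}$ with linear growth. This map is weakly continuous along sequences that converge weakly in $H^1$ and strongly in $L^2$. Since $b$ is nondecreasing, these terms are at least $-C(1+\|u^\e\|_{H^1})$ when $\psi=u^\e-g$. The Galerkin method and the Aubin--Lions lemma therefore give a solution $u^\e$. Write $w^\e=b(u^\e)$.

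Let $m=\|u_0\|_\infty\vee\|g\|_\infty$. For $\psi=(u^\e-m)^+$, the convection term vanishes and both nonlocal terms are nonnegative. Hence $u^\e\le m$, and in the same way $u^\e\ge-m$.

\step2 Test with $\hat b(u^\e)-\hat b(g)$, where $\hat b(s)=b(s)+s$. The time derivative and the convection term have bounded integrals, by the chain rule, the $L^\infty$ bound, and the Lipschitz continuity of $g$. Moreover
$$\B(w^\e,\hat b(u^\e))\ge\B(w^\e,w^\e)\qquad\text{and}\qquad|\B(w^\e,\hat b(g))|\le C\,\B(w^\e,w^\e)^{1/2}.$$
We obtain
$$\e\int_Q|\nabla u^\e|^2+\B(w^\e,w^\e)+\int_Q\kappa\,(w^\e-b(g))^2\le C.$$
By \eqref{coer}, $w^\e-b(g)$ is bounded in $L^2(0,T;V)$. By \eqref{visc}, $\partial_tu^\e$ is bounded in $L^2(0,T;H^{-1})$.

\step3 Along a subsequence, $u^\e$ converges in the nonlinear weak-$\star$ sense to some $u\in L^\infty(Q\times(0,1))$. This means that $\Phi(u^\e)\rightharpoonup\int_0^1\Phi(u)\dd\lambda$ weakly-$\star$ for every continuous $\Phi$; see \cite[Proposition 6.4]{EGH}. For $\varphi\in C_c^\infty(Q)$, the family $\varphi u^\e$ is precompact in $L^2(0,T;H^{-\alpha/2}(\R^d))$ by the Aubin--Lions lemma, while $\varphi w^\e$ is bounded in the dual space. So the weak limit of $u^\e w^\e$ is the product of the weak limits. That is,
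$$\int_0^1\!\int_0^1\big(u(\lambda)-u(\lambda')\big)\big(b(u(\lambda))-b(u(\lambda'))\big)\dd\lambda\dd\lambda'=0\qquad\text{a.e. in }Q.$$
Hence $w=b(u)$ does not depend on $\lambda$, and $w^\e\to w$ in $L^2(Q)$. Definition \ref{def}(a) follows from Step 2.

\step4 Let $k$ and $\varphi$ be as in the $(+)$ case of Definition \ref{def}(b); the $(-)$ case follows by reflection. Let $\vartheta$ be smooth and nondecreasing, with $0\le\vartheta\le\one_{(k,\infty)}$. Then $\vartheta(u^\e)\varphi$ vanishes on $\Gamma$ and can be used in \eqref{visc}. With $\eta(s)=\int_k^s\vartheta$ and $q(s)=\int_k^s\vartheta f'$ we get
$$\int_Q\big(\eta(u^\e)\partial_t\varphi+q(u^\e)\cdot\nabla\varphi\big)+\int_\Omega\eta(u_0)\varphi(0,\cdot)\ge\B\big(w^\e,\vartheta(u^\e)\varphi\big)-\int_Q\vartheta(u^\e)E_{u^\e}\varphi-C\sqrt\e.$$
The integrand of the $\B$-term is $K/2$ times
$$\mean\varphi\jump{w^\e}\jump{\vartheta(u^\e)}+\mean{\vartheta(u^\e)}\jump{w^\e}\jump\varphi.$$
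On $\{|x-y|>r\}$ we can pass to the limit, because $w^\e$ converges strongly and $\vartheta(u^\e)$ weakly. On $\{|x-y|\le r\}$ the first part is nonnegative, and the second contributes $O(r^{1-\alpha/2})$ by Step 2. Similarly, $-\vartheta(u^\e)E_{u^\e}\varphi$ converges weakly on compact subsets of $[0,T)\times\Omega$, and it is bounded below by the integrable function $-s_k\varphi$. So the inequality holds in the limit $\e\to0$. Letting $\vartheta\uparrow\one_{(k,\infty)}$ and using Fatou's lemma, we obtain the averaged inequality \eqref{ent}.

Thus $u$ is an entropy-process solution. By Section \ref{uniq} it is independent of $\lambda$ and is the unique entropy solution. Consequently, the whole family $u^\e$ converges to $u$ in $L^1(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{data}{\rm(b)}]
For $\delta=0$, the zero function is an entropy solution, so $m(0)=0$. Let $\delta>0$, and write $w=b(u_\delta)$ and $m=m(\delta)$. By Theorem \ref{main}, $0\le w\le\delta$. Test \eqref{visc} with $w^\e-\delta$ and let $\e\to0$. For a.e.\ $t$ this gives
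$$\int_0^t\Big(\E(w,w)+\int_\Omega\kappa\,(w-\delta)^2\Big)\le\delta\int_\Omega u_\delta(t,x)\dd x\le\delta m.$$
Hence $\psi=1-w/\delta$ satisfies $0\le\psi\le1$ and
$$\B(\psi,\psi)+\int_Q\kappa\psi^2\le m/\delta.$$
For a.e.\ $t$ we have $\psi(t,\cdot)=1$ outside the set $\{u_\delta(t,\cdot)>1\}$, which has measure at most $m$. If $m/\delta$ stayed bounded along a sequence $\delta\to0$, then $\psi\to1$ in measure, and Fatou's lemma would give $\kappa\in L^1(\Omega)$. This settles the case $\kappa\notin L^1(\Omega)$.

If $\alpha>1$, then $\psi\in L^2(0,T;V)$. By \eqref{hardy} and \eqref{coer}, when $m$ is small,
$$c\,m^{1-\alpha}\le\int_Q\psi^2\vr^{-\alpha}\le C\,(1+m/\delta).$$
So either $m$ exceeds a fixed positive constant or $m^\alpha\ge c\delta$. In both cases $m\ge c\,\delta^{1/\alpha}$.
\end{proof}

\appendix
\section{Pointwise estimates for the operators}

Note that $\gamma>\alpha/2>\alpha-1$. Let $\vr^*\in C^2(\R^d)$ be bounded with bounded derivatives, positive exactly in $\Omega$, and equal to the signed distance near $\partial\Omega$. For $x\in\Omega$ near $\partial\Omega$, put $\nu=\nabla\vr(x)$ and $l(y)=\vr(x)+\nu\cdot(y-x)$. Then
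\begin{equation}\label{taylor}
|\vr^*(y)-l(y)|\le C|y-x|^2.
\end{equation}

\begin{lemma}\label{point}\leavevmode
\begin{enumerate}[\rm(a)]
\item For bounded $\psi\in C^2(\Omega)$, the truncated integrals defining $\L_K[\psi]$ converge locally uniformly in $\Omega$. If $|\psi|\le1$, and $|D^i\psi|\le\vr(x)^{-i}$ in $B_{\vr(x)/2}(x)$ for $i=1,2$, then at $x$ they are bounded by $C\vr(x)^{-\alpha}$.
\item Assume {\rm(R)} and $\alpha>1$. Let $x_0\in\partial\Omega$, let $r$ be small, and put $\psi=\chi(|\cdot-x_0|/r)$. Then the truncated integrals have a majorant in $L^1(\Omega)$, and
$$\L_K[\psi](x)\le\frac{Cr^d}{(r+|x-x_0|)^{d+\alpha}}+C\vr(x)^{1-\alpha}\one_{|x-x_0|<3r}.$$
\end{enumerate}
\end{lemma}

By symmetry of $K$, we have $\E(\Psi,\psi)=-\int_\Omega\Psi\L_K[\psi]$ whenever $\Psi,\psi\in H$ and the truncated integrals, multiplied by $\Psi$, have an integrable majorant. This is how the lemma is used.

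\begin{proof}
(a) Write $y=x+h$ and use Taylor's formula for $|h|<\vr(x)/2$. Only the linear term needs attention. After symmetrizing in $h$, it contains the factor $a(x,x+h)-a(x-h,x)$. By \eqref{hol} this is $O((|h|/\vr(x))^\gamma)$, and $1+\gamma>\alpha$.

(b) The bound is clear for $|x-x_0|\ge3r$. Otherwise, Taylor's formula gives
$$\L_K[\psi](x)=\nabla\psi(x)\cdot P.V.\int_{\Omega\cap B_r(x)}(y-x)K(x,y)\dd y+O(r^{-\alpha}).$$
Replacing $a(x,y)$ by $a(x,x)$ changes the integral by $O(1)$, because $\gamma>\alpha-1$. Replacing $\Omega$ by the half-space $\{l>0\}$ also changes it by $O(1)$. Indeed, by \eqref{taylor} the two sets differ inside $B_\ell(x)$ by a set of measure $O(\ell^{d+1})$. The resulting integral equals $\tau\nu$ with $0\le\tau\le C\vr(x)^{1-\alpha}$. All of this is uniform in the truncation, which gives the majorant. Finally, \eqref{taylor} at $y=x_0$ shows that $\nu\cdot(x-x_0)\ge-C|x-x_0|^2$. Since $\chi'\le0$, we get $\nabla\psi\cdot\nu\le C$. Together with $|\nabla\psi|\le C/r\le Cr^{-\alpha}$, this proves the bound.
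\end{proof}

\begin{lemma}[Boundary layers]\label{barrier}
Let $\alpha>1$. There are $\beta\in(0,1]$ and functions $\zeta_\delta\in V\cap C^2(\Omega)$ such that $0\le\zeta_\delta\le1$, $\zeta_\delta=1$ for $\vr\ge C\delta$, and
\begin{gather}
\zeta_\delta\le C(\vr/\delta)^\beta,\qquad|\nabla\zeta_\delta|\le C\delta^{-\beta}\vr^{\beta-1}\one_{\vr<C\delta},\label{grad}\\
\E(\psi,\zeta_\delta)+\int_\Omega\kappa\psi\zeta_\delta\ge-C\delta^{\gamma+1-\alpha}\|\psi\|_\infty\qquad\text{for }0\le\psi\in V\cap L^\infty(\Omega).\label{super}
\end{gather}
\end{lemma}

\begin{proof}
\step1 Under (S), take $\beta=1$ and the function $\phi$ given there. Under (R), take $\beta=\alpha-1$ and $\phi=(\vr^*)^\beta$. We claim that in this case $|\L_K[\phi]|\le C\vr^{\gamma-1}$.

Let $s=\vr(x)$ be small. For $|y-x|=\ell$ we have $|\phi(y)-\phi(x)|\le C\min\{s^{\alpha-2}\ell,\ell^{\alpha-1}\}$. So replacing $a(x,y)$ by $a(x,x)$ costs $O(s^{\gamma-1})$. It remains to bound
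$$P.V.\int_{\R^d}\Phi(\vr^*(y))\,|x-y|^{-d-\alpha}\dd y,\qquad\Phi(\tau):=(\tau^{\alpha-1}-s^{\alpha-1})\one_{\tau>0}.$$
With $l$ in place of $\vr^*$, this is a multiple of $P.V.\int_0^\infty(\tau^{\alpha-1}-1)|\tau-1|^{-1-\alpha}\dd\tau$, which vanishes by the substitution $\tau\mapsto1/\tau$.

We estimate the difference on dyadic annuli $|y-x|\sim\ell$, using \eqref{taylor}. For $\ell\le cs$ we have $|\Phi(\vr^*)-\Phi(l)|\le Cs^{\alpha-2}\ell^2$, and these annuli contribute $O(1)$ in total. For $cs<\ell<1$, the difference is at most the variation of $\Phi$ over $[l-C\ell^2,l+C\ell^2]$. Its integral over the annulus is therefore at most $C\ell^{d-1}\ell^2\ell^{\alpha-1}$, so each such annulus contributes $O(1)$. The region $\ell\ge1$ contributes $O(1)$ as well. The total is $O(|\log s|)$, and the claim follows.

\step2 Let $\Xi$ be smooth, concave, and nondecreasing, with $\Xi(0)=0$ and $\Xi=1$ on $[1,\infty)$. Put $\zeta_\delta=\Xi(\phi/\delta^\beta)$. Then \eqref{grad} holds, and $\zeta_\delta\in V$ because $2\beta>\alpha-1$. By concavity,
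$$\L_K[\zeta_\delta]-\kappa\zeta_\delta\le\delta^{-\beta}\,\Xi'(\phi/\delta^\beta)\big(\L_K[\phi]-\kappa\phi\big).$$
The right side is nonpositive under (S). Under (R) it is at most $C\delta^{1-\alpha}\vr^{\gamma-1}\one_{\vr<C\delta}$. This gives \eqref{super} for $\psi\in C_c^\infty(\Omega)$. The general case follows by cutting off and mollifying, which preserve the bounds on $\psi$, and by \eqref{hardy}.
\end{proof}

\begin{lemma}\label{spec}
The spectral fractional Laplacian satisfies {\rm(A$_\L$)} and {\rm(S)}.
\end{lemma}

\begin{proof}
Let $p$ and $p_\Omega$ be the free and Dirichlet heat kernels. Let $B_t$ be the Brownian motion generated by $\Delta$, and $\tau$ its exit time from $\Omega$. The operator is obtained by subordinating the stopped motion (see \cite{SV,AD}), so that
$$K(x,y)=c_\alpha\int_0^\infty p_\Omega(t,x,y)\,t^{-1-\alpha/2}\dd t,\qquad N(x,A)=\frac{2c_\alpha}\alpha\,\mathbb E_x\big[\tau^{-\alpha/2};B_\tau\in A\big].$$
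If $|B_\tau-x|\ge\ell$, then $\tau$ is at least the exit time from the ball of radius $\ell$ about $x$. By scaling, this gives \eqref{tail}. The probability that $\tau\le\vr(x)^2$ is at least the probability that $B_{\vr(x)^2}\notin\Omega$, which is bounded below. Hence $\kappa\ge c\vr^{-\alpha}$.

By the strong Markov property, $K=c_{d,\alpha}|x-y|^{-d-\alpha}-R$ with the symmetric function
$$R(x,y)=c_\alpha\,\mathbb E_x\int_0^\infty p(t,B_\tau-y)\,(t+\tau)^{-1-\alpha/2}\dd t.$$
We have $0\le R\le c_{d,\alpha}|x-y|^{-d-\alpha}$. Since $|B_\tau-y|\ge\vr(y)$, also $R\le C\vr(y)^{-d-\alpha}$. This gives the upper and lower bounds on $a$. From $|\nabla p(t,\xi)|\le C|\xi|^{-1}p(2t,\xi)$ we get $|\nabla_yR|\le CR/\vr(y)$, and by symmetry $|\nabla_xR|\le CR/\vr(x)$. These bounds imply \eqref{hol} for every $\gamma<1$.

Finally, let $\phi$ be the positive first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$. It is Lipschitz, smooth in $\Omega$, and comparable to $\vr$ by Hopf's lemma. It satisfies $\L_K[\phi]-\kappa\phi=-\lambda_1^{\alpha/2}\phi\le0$.
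\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} N. Abatangelo and L. Dupaigne. Nonhomogeneous boundary conditions for the spectral fractional Laplacian. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34, 2017.
\bibitem{Ali} N. Alibaud. Entropy formulation for fractal conservation laws. \emph{J. Evol. Equ.} 7, 2007.
\bibitem{AAO} N. Alibaud, B. Andreianov, and A. Ou\'edraogo. Nonlocal dissipation measure and $L^1$ kinetic theory for fractional conservation laws. \emph{Comm. Partial Differential Equations} 45, 2020.
\bibitem{I} N. Alibaud, J. Endal, E. R. Jakobsen, and O. M{\ae}hlen. Nonlocal degenerate parabolic-hyperbolic equations on bounded domains. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 43:59--125, 2026.
\bibitem{BLN} C. Bardos, A. Y. Le Roux, and J.-C. N\'ed\'elec. First order quasilinear equations with boundary conditions. \emph{Comm. Partial Differential Equations} 4, 1979.
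\bibitem{BBC} K. Bogdan, K. Burdzy, and Z.-Q. Chen. Censored stable processes. \emph{Probab. Theory Related Fields} 127, 2003.
\bibitem{BFV} M. Bonforte, A. Figalli, and J. L. V\'azquez. Sharp global estimates for local and nonlocal porous medium-type equations in bounded domains. \emph{Anal. PDE} 11, 2018.
\bibitem{Car} J. Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147, 1999.
\bibitem{CJ} S. Cifani and E. R. Jakobsen. Entropy solution theory for fractional degenerate convection-diffusion equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28, 2011.
\bibitem{Dyda} B. Dyda. A fractional order Hardy inequality. \emph{Illinois J. Math.} 48, 2004.
\bibitem{II} J. Endal, E. R. Jakobsen, and O. M{\ae}hlen. Nonlocal degenerate parabolic hyperbolic equations on bounded domains. Part II: Existence. arXiv:2509.18797, 2025.
\bibitem{EGH} R. Eymard, T. Gallou\"et, and R. Herbin. Finite volume methods. In \emph{Handbook of Numerical Analysis} VII, North-Holland, 2000.
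\bibitem{Gri} P. Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.
\bibitem{GMS} N. Guillen, C. Mou, and A. \'Swi\k{e}ch. Coupling L\'evy measures and comparison principles for viscosity solutions. \emph{Trans. Amer. Math. Soc.} 372, 2019.
\bibitem{HN} G. Huaroto and W. Neves. Work of 2022 on degenerate parabolic-hyperbolic equations with the regional fractional Laplacian, quoted here as described in \cite[Section 1]{I}.
\bibitem{Kan} M. B. Kania. Fractional Burgers equation in a bounded domain. \emph{Colloq. Math.} 151:57--70, 2018.
\bibitem{KO} K. H. Karlsen and M. Ohlberger. A note on the uniqueness of entropy solutions of nonlinear degenerate parabolic equations. \emph{J. Math. Anal. Appl.} 275, 2002.
\bibitem{KU} K. H. Karlsen and S. Ulusoy. Stability of entropy solutions for L\'evy mixed hyperbolic-parabolic equations. \emph{Electron. J. Differential Equations}, 2011.
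\bibitem{Kru} S. N. Kru\v zkov. First order quasilinear equations in several independent variables. \emph{Mat. Sb.} 81, 1970.
\bibitem{MPT} C. Mascia, A. Porretta, and A. Terracina. Nonhomogeneous Dirichlet problems for degenerate parabolic-hyperbolic equations. \emph{Arch. Ration. Mech. Anal.} 163, 2002.
\bibitem{MV} A. Michel and J. Vovelle. Entropy formulation for parabolic degenerate equations with general Dirichlet boundary conditions and application to the convergence of FV methods. \emph{SIAM J. Numer. Anal.} 41, 2003.
\bibitem{Otto} F. Otto. Initial-boundary value problem for a scalar conservation law. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 322, 1996.
\bibitem{SV} R. Song and Z. Vondra\v cek. Potential theory of subordinate killed Brownian motion in a domain. \emph{Probab. Theory Related Fields} 125, 2003.
\end{thebibliography}

\end{document}
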